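# Percolation diffusion without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll, O'Donovan and Ortega-Cerdà decided when Brownian motion in the unit ball can avoid a Poisson collection of balls, under three regularity hypotheses. We solve the problem without these hypotheses, for compact obstacles of any shape, in any Greenian domain, and for a class of processes containing all Poisson and all independent families. The answer depends only on the mean equilibrium measure of the obstacles, which determines the mean hitting probability up to a factor 8. In Lipschitz domains we obtain a necessary and sufficient Wiener-type test and identify the reachable part of the boundary.

## 1. Introduction

### 1.1 Previous results

Let $\mathbb B$ be the unit ball of $\mathbb R^d$, $d\ge3$. Put a closed ball of radius $\phi(x)<1-|x|$ around each point $x$ of a Poisson process of intensity $\nu(x)\,dx$. *Percolation diffusion* occurs if, with positive probability, Brownian motion has a positive chance of reaching $\partial\mathbb B$ without hitting these balls.

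Lundh [15] treated radial $\nu$ with $\phi=c(1-|x|)$. Carroll, O'Donovan and Ortega-Cerdà [5] assumed:

- **(H1)** $\phi$ and $\nu$ vary by at most a fixed factor on each ball $B(x,(1-|x|)/2)$;
- **(H2)** $\phi(x)\le c(1-|x|)$ for some $c<1$;
- **(H3)** $\phi(x)^{d-2}\nu(x)=O((1-|x|)^{-2})$ as $|x|\to1$.

They proved that percolation diffusion then occurs if and only if
$$
\int_{\mathbb B}\frac{(1-|x|^2)^2}{|x-\tau|^d}\,\phi(x)^{d-2}\nu(x)\,dx<\infty\quad\text{for a set of }\tau\in\partial\mathbb B\text{ of positive measure.}\tag{1}
$$
Mimica and Vondraček [16] extended the whole-space version of this theorem to subordinate Brownian motions, under analogous hypotheses. To my knowledge these are the best results on the problem. For deterministic balls see [10, 18].

### 1.2 Setting

Let $D\subset\mathbb R^d$, $d\ge2$, be any domain with a Green function $G=(-\Delta)^{-1}$. Let $X$ be Brownian motion with generator $\Delta$, killed at its exit time $\zeta$ from $D$, with laws $\mathbf P_x$. For a Borel set $F\subset D$, "$X$ visits $F$" means that $X_t\in F$ for some $t\in(0,\zeta)$. Put
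$$
h_F(x)=\mathbf P_x(X\text{ visits }F),\qquad \operatorname{Esc}(F)=\{\exists\, s<\zeta:\ X_t\notin F\text{ for all }t\in(s,\zeta)\}.
$$
The set $F$ is *avoidable* if $h_F\not\equiv1$. For closed sets this is the definition in [5].

A compact set $K\subset D$ has an equilibrium measure $e_K$, carried by $K$, with $h_K=Ge_K$. For Borel $F$, the capacity $\operatorname{cap}F$ is the supremum of $e_K(D)$ over compact $K\subset F$.

Let $\mathcal P$ be a point process of nonempty compact subsets of $D$, independent of $X$. We write $\mathbb P,\mathbb E$ for its law and expectation, $\Lambda$ for its intensity, and $O=\bigcup_{K\in\mathcal P}K$. We make two standing assumptions.

**Local finiteness.** $\Lambda\{K:K\cap L\neq\emptyset\}<\infty$ for each compact $L\subset D$.

**Repulsion.** For every measurable $f\ge0$ that is nonincreasing in its second argument,
$$
\mathbb E\sum_{K\in\mathcal P}f(K,\mathcal P\setminus K)\ \ge\ \int\mathbb E f(K,\mathcal P)\,\Lambda(dK).\tag{R}
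$$
Here $\mathcal P\setminus K$ is $\mathcal P$ with one copy of $K$ removed.

Every Poisson process satisfies (R) with equality, by Mecke's formula. Every family of independent random compact sets $K_i$ satisfies (R), because $\mathcal P\setminus K_i$ is independent of $K_i$ and contained in $\mathcal P$. More generally, (R) holds whenever $\mathcal P$ stochastically dominates its reduced Palm versions, as for the determinantal processes in [17]. Condition (R) is preserved by restricting to a Borel class of obstacles and by applying a Borel map to each obstacle.

The central object is the **mean equilibrium measure**
$$
V=\int e_K\,\Lambda(dK).
$$

### 1.3 Results

**Theorem 1.** *Let $q=\mathbb E\,h_O$, and let*
$$
\Phi(x)=\inf_{E\text{ Borel}}\Big\{h_E(x)+\int_{D\setminus E}G(x,y)\,V(dy)\Big\}.
$$
*Then $\Phi(x)/8\le q(x)\le\Phi(x)$ for every $x\in D$.*

Call a Borel set $E$ *admissible* if $G(1_{D\setminus E}V)$ is finite everywhere.

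**Theorem 2.** *The following are equivalent.*

- (a) *$O$ is avoidable with positive probability (percolation diffusion).*
- (b) *$O$ is avoidable almost surely.*
- (c) *Some admissible set is avoidable.*
- (d) *There is a bounded subharmonic $u\ge0$, $u\not\equiv0$, with $\Delta u=uV$ in the sense of distributions.*

Thus the answer depends only on $V$, and it is unchanged if $V$ is replaced by a comparable measure.

Now let $D$ be a bounded Lipschitz domain. Put
$$
\delta(x)=\operatorname{dist}(x,\partial D),\qquad \Gamma_a(\xi)=\{x\in D:|x-\xi|<a\,\delta(x)\}\quad(\xi\in\partial D).
$$
Partition $D$ into half-open Whitney cubes $Q$, of side $\ell_Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,\partial D)\le4\operatorname{diam}Q$. Define
$$
\gamma_V(Q)=\ell_Q^{2-d}\inf_{F\subset Q\text{ Borel}}\big\{\operatorname{cap}F+V(Q\setminus F)\big\},\qquad S_a(\xi)=\sum_{Q\cap\Gamma_a(\xi)\ne\emptyset}\gamma_V(Q).
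$$

**Theorem 3.** *Let $D$ be a bounded Lipschitz domain and $a\ge2$. Almost surely,*
$$
\operatorname{Esc}(O)=\{S_a(X_\zeta)<\infty\}.
$$
*Percolation diffusion occurs if and only if $\mathcal R=\{S_a<\infty\}$ has positive surface measure.*

In particular, up to null sets, the *reachable set* $\mathcal R$ does not depend on $a$.

Suppose next that the obstacles are balls $\overline B(x,r)$ with $0<r<\delta(x)$, possibly of random radius. Regard $\Lambda$ as a measure on pairs $(x,r)$. A ball meeting a compact set $L$ has $\delta(x)\ge\operatorname{dist}(L,\partial D)/2$. So local finiteness just says that each compact set contains finitely many centres on average. Define
$$
\kappa(s)=\begin{cases}s^{d-2},&d\ge3,\\ 1/\log(e/s),&d=2,\end{cases}\qquad m(A)=\int 1_A(x)\,\kappa\Big(\frac r{\delta(x)}\Big)\Lambda(dx,dr).
$$

**Theorem 4.** *Let $D$ be a bounded Lipschitz domain, let the obstacles be balls, and let $a\ge8$. Up to a null set, $\{\xi:m(\Gamma_a(\xi))<\infty\}\subset\mathcal R$. Equality holds, up to a null set, under either of the following conditions.*

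- (A) *The expected number of centres in a Whitney cube is uniformly bounded.*
- (B) *There are $\beta>d-2$ and $c,C>0$ such that all but finitely many cubes $Q$ carry a measure $m_Q\le1_Qm$ with*
$$
m_Q(Q)\ge c\min\{1,m(Q)\},\qquad m_Q(B(y,\rho))\le C(\rho/\ell_Q)^\beta\quad\text{for all }y,\rho.
$$

For the original model we obtain the following.

**Corollary 5.** *In the model of §1.1, let $\phi$ be any Borel function with $0<\phi(x)<1-|x|$, and let $\nu\ge0$ be locally integrable.*

1. *Criterion (1) is valid under (H3) alone.*
2. *Under (H1) alone, percolation diffusion occurs if and only if*
$$
\int_{\Gamma_8(\tau)}\Big(\frac{\phi(x)}{1-|x|}\Big)^{d-2}\nu(x)\,dx<\infty
$$
*for a set of $\tau$ of positive measure. Criterion (1) can fail when only (H1) and (H2) hold.*
3. *If $\phi$ and $\nu$ are radial then, with no further hypothesis, percolation diffusion occurs if and only if $\int_{1/2}^1(1-t)\phi(t)^{d-2}\nu(t)\,dt<\infty$.*
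4. *In general the answer is not determined by the joint distributions of $(\phi,\nu)$, under Lebesgue measure, on the individual Whitney cubes.*

Part 4 explains why the general test, Theorem 3, involves a capacity.

**Related ideas.** That many small holes act like a potential, in a limit, goes back to Kac [14] and Rauch–Taylor [20]. Here no limit is taken, and the obstacles may be large and may overlap. Criteria of type (c) are known for Markov chains with single-site traps (Pemantle–Volkov [19]). The equivalence (c)⇔(d) is essentially due to Batty [3] and Grigor'yan–Hansen [11]; what is new in Theorem 2 is the link with (a) and (b). The quantity $\gamma_V$ is a relative of the $\mu$-capacity of Dal Maso–Mosco [7]. Theorem 3 has deterministic antecedents in Aikawa's test [1] for sets and Ancona's cone test [2] for potentials bounded by $C\delta^{-2}$.

## 2. Proof of Theorem 1

We use two classical facts [8]. As usual, "q.e." means outside a polar set.

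- **(P1)** $h_F$ is the least nonnegative superharmonic function that is at least $1$ q.e. on $F$. Also $h_F=\sup h_K$ over compact $K\subset F$.
- **(P2)** (Domination principle.) If $G\sigma$ is bounded, then $\sigma$ charges no polar set. If moreover $\sigma$ is carried by a Borel set $F$ and $G\sigma\le M$ on $F$, then $G\sigma\le Mh_F$ on $D$.

We give the compact sets the Hausdorff metric. By continuity of paths, the event that $X$ visits $K$ is jointly measurable in $X$ and $K$. Hence $h_K(x)$ and $h_O(x)$ are jointly measurable. The identity $\int f\,de_K=-\int h_K\Delta f\,dx$, for $f\in C_c^\infty(D)$, then shows that $K\mapsto e_K$ is measurable.

For compact $L\subset D$,
$$
G(1_LV)\le\Lambda\{K:K\cap L\ne\emptyset\}<\infty.\tag{2}
$$
So $V$ is a Radon measure. By (2) and Harnack's inequality, $E$ is admissible as soon as $G(1_{D\setminus E}V)$ is finite at one point. By Fatou's lemma and Fubini's theorem, $q$ is superharmonic.

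The proof rests on two deterministic lemmas. In both, $(K_i)$ is a countable family of compact sets, repetitions allowed, with union $O$.

**Lemma 6.** *For every Borel set $E$,*
$$
\mathbf P_x(X\text{ visits }O\text{ but not }E)\le\sum_iG(1_{D\setminus E}\,e_{K_i})(x).
$$

*Proof.* By (P2), $G(1_Ee_{K_i})\le h_E$. Hence $s=h_E+\sum_iG(1_{D\setminus E}e_{K_i})$ dominates $h_E$ and every $h_{K_i}$. So $s\ge1$ q.e. on $O\cup E$. Since $s$ is superharmonic or identically infinite, (P1) gives $h_{O\cup E}\le s$. Now subtract $h_E$. ∎

The second lemma is the key step. It says that the parts of the equilibrium measures not screened by other obstacles can be added, with no separation assumption.

**Lemma 7.** *Let $0<t<1$, $O_i=\bigcup_{j\ne i}K_j$ and $\sigma_i=1_{\{h_{O_i}\le t\}}\,e_{K_i}$. Then*
$$
\sum_iG\sigma_i\le\frac{h_O}{1-t}.
$$

*Proof.* Fix $n$. Let $U=\sum_{i\le n}G\sigma_i$ and $M=\sup U\le n$. For $i\le n$, the measure $\sum_{j\le n,\,j\ne i}\sigma_j$ is carried by $O_i$ and has potential at most $M$. By (P2) this potential is at most $Mh_{O_i}$. Since $G\sigma_i\le1$,
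$$
U\le1+Mt\quad\text{on }K_i\cap\{h_{O_i}\le t\}.
$$
The union of these sets lies in $O$ and carries $\sum_{i\le n}\sigma_i$. A second application of (P2) gives $U\le(1+Mt)h_O$ on $D$. Thus $M\le1+Mt$, so $M\le1/(1-t)$ and $1+Mt\le1/(1-t)$. Let $n\to\infty$. ∎

*Proof of Theorem 1.* Taking expectations in Lemma 6 gives $q\le\Phi$.

For the other bound, fix $x$ and $t\in(0,1)$, and let
$$
f(K,\mathcal P)=\int G(x,y)\,1_{\{h_O(y)\le t\}}\,e_K(dy).
$$
This is nonincreasing in $\mathcal P$. By (R) and Lemma 7,
$$
\int G(x,y)\,\mathbb P(h_O(y)\le t)\,V(dy)\le\mathbb E\sum_{K\in\mathcal P}f(K,\mathcal P\setminus K)\le\frac{q(x)}{1-t}.
$$
Let $E_t=\{q>t^2\}$, an open set. For $y\notin E_t$, Markov's inequality gives $\mathbb P(h_O(y)\le t)\ge1-t$. Together with (P1) this yields
$$
G(1_{D\setminus E_t}V)\le\frac q{(1-t)^2},\qquad h_{E_t}\le\frac q{t^2}.\tag{3}
$$
The choice $t=1/2$ gives $\Phi\le8q$. ∎

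## 3. Proof of Theorem 2

We first show that the escape event is almost surely a function of the path alone.

**Proposition 8.** *For each $x$, the following hold up to $\mathbb P\otimes\mathbf P_x$-null sets.*

1. *$\operatorname{Esc}(E)\subset\operatorname{Esc}(O)$ for every admissible $E$.*
2. *There are deterministic admissible sets $E^n$ with $\operatorname{Esc}(O)=\bigcup_n\{X\text{ does not visit }E^n\}$.*

*Proof.* Exhaust $D$ by compact sets $L_n$ with $L_n\subset\operatorname{int}L_{n+1}$. Let $O^n,V^n,q^n$ be the objects associated with the process of obstacles that miss $L_n$.

The path eventually leaves each compact set for good. For $s<\zeta$, the compact set $X[0,s]$ meets only finitely many obstacles. Hence
$$
\{X\text{ does not visit }O^n\}\uparrow\operatorname{Esc}(O).\tag{4}
$$

(1) By Lemma 6, the probability of visiting $O^n$ but not $E$ is at most $G(1_{D\setminus E}V^n)(x)$. This tends to $0$ by dominated convergence. So $\{X\text{ does not visit }E\}\subset\operatorname{Esc}(O)$ almost surely. Apply this to the sets $E\setminus L_k$, which are admissible by (2), and take the union over $k$.

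(2) Choose $t_n\uparrow1$ and put $E^n=\{q^n>t_n^2\}$. By (3), applied to the restricted process,
$$
G(1_{D\setminus E^n}V)\le(1-t_n)^{-2}+\Lambda\{K:K\cap L_n\ne\emptyset\}.
$$
So $E^n$ is admissible. By (3) and (4),
$$
1-h_{E^n}(x)\ge1-q^n(x)/t_n^2\longrightarrow(\mathbb P\otimes\mathbf P_x)(\operatorname{Esc}(O)).
$$
The union in part 2 is therefore at least as likely as $\operatorname{Esc}(O)$. By part 1 it is contained in $\operatorname{Esc}(O)$. ∎

*Proof of Theorem 2.* The implication (b)⇒(a) is trivial.

(a)⇒(c). A superharmonic function equal to $1$ almost everywhere is identically $1$. So with positive probability, $h_O<1$ on a set of positive Lebesgue measure. By Fubini's theorem $q(x)<1$ for some $x$. Choose $t$ with $q(x)<t^2<1$. By (3), $E_t$ is admissible and avoidable.

(c)⇒(b). Let $E$ be admissible with $h_E(x)<1$. By Proposition 8 and Fubini's theorem, almost every configuration satisfies $\mathbf P_x(\operatorname{Esc}(O))\ge1-h_E(x)>0$. The Markov property at a suitable rational time gives $h_O\not\equiv1$.

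(d)⇒(c). Normalise so that $u\le1$. Then $1-u$ is nonnegative and superharmonic with Riesz measure $uV$, so $G(uV)\le1$. Choose $x$ and $s$ with $0<s<u(x)$, and let $E=\{u<s\}$. Then $G(1_{D\setminus E}V)\le1/s$. By (P1), $h_E(x)\le(1-u(x))/(1-s)<1$.

(c)⇒(d). By (2), $V$ is a smooth measure in the strict sense. So there is a positive continuous additive functional $A$, finite before $\zeta$, such that
$$
\mathbf E_x\int_0^\zeta f(X_t)\,dA_t=G(fV)(x)
$$
for all $x$ and all Borel $f\ge0$ [9, §5.1]. Put $u(x)=\mathbf E_xe^{-A_\zeta}$ and $H(x)=\mathbf P_x(A_\zeta<\infty)$. By the strong Markov property, $H$ is harmonic and
$$
G(uV)(x)=\mathbf E_x\int_0^\zeta e^{-(A_\zeta-A_t)}\,dA_t=H(x)-u(x).
$$
Thus $u$ is subharmonic and $\Delta u=uV$. Let $E$ be admissible and avoidable. On the event that $X$ does not visit $E$, we have $A_\zeta=\int_0^\zeta1_{D\setminus E}(X_t)\,dA_t$, which is almost surely finite. Hence $u\not\equiv0$. ∎

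Two special cases follow at once.

**Corollary 9.**

1. *Let $D=\mathbb R^d$, $d\ge3$, and $A_n=\{2^n\le|x|<2^{n+1}\}$. Percolation diffusion occurs if and only if*
$$
\sum_{n\ge0}2^{-n(d-2)}\inf_{F\subset A_n}\{\operatorname{cap}F+V(A_n\setminus F)\}<\infty.
$$
2. *Let $D$ be the unit ball and let $\Lambda$ be rotation invariant. Percolation diffusion occurs if and only if $\int h_K(0)\,\Lambda(dK)<\infty$.*

*Proof.* (1) By Wiener's test at infinity, $E$ is avoidable if and only if $\sum2^{-n(d-2)}\operatorname{cap}(E\cap A_n)<\infty$. It is admissible if and only if $\sum2^{-n(d-2)}V(A_n\setminus E)<\infty$. Apply Theorem 2.

(2) The integral equals $GV(0)$. If it is finite, the empty set is admissible. Conversely, suppose percolation diffusion occurs. By Theorem 2 we may take $\mathcal P$ to be Poisson. Then $q$ is radial and superharmonic, hence nonincreasing in $|x|$, and $q\not\equiv1$. So $E_t$ is relatively compact for some $t<1$. By (2) and (3), $GV$ is bounded. ∎

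## 4. Proof of Theorem 3

Fix $x_0\in D$. Let $\omega^y$ be harmonic measure from $y$, and write $\omega=\omega^{x_0}$ and $\mathbf P=\mathbf P_{x_0}$. Constants may depend on $D$, $x_0$ and $a$. For a Whitney cube $Q$ with centre $x_Q$, put
$$
g_Q=G(x_0,x_Q),\qquad I_Q=\{\xi:Q\cap\Gamma_a(\xi)\ne\emptyset\},\qquad Q^*=\{z:\operatorname{dist}(z,Q)<\tfrac12\operatorname{diam}Q\}.
$$
Thus $S_a=\sum_Q\gamma_V(Q)1_{I_Q}$. Finitely many cubes do not affect convergence, so we discard those that are large or close to $x_0$.

The set $I_Q$ lies between two surface balls of radii comparable to $\ell_Q$. It contains $\partial D\cap B(y,2\delta(y))$ for every $y\in Q$. We use the following standard facts about Lipschitz domains [6, 12, 13].

- **(L1)** $\omega^y(\partial D\cap B(y,2\delta(y)))\ge c_0>0$ for all $y\in D$.
- **(L2)** $\omega(I_Q)\asymp g_Q\ell_Q^{d-2}$.
- **(L3)** $\omega^y(T)\asymp\omega(T)/\omega(I_Q)$ for Borel $T\subset I_Q$ and $y\in\overline Q$.
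- **(L4)** Every bounded harmonic function has the form $y\mapsto\int f\,d\omega^y$ with $f$ bounded and Borel. Also, $\omega$ and surface measure have the same null sets.
- **(L5)** $G(x,y)\asymp\delta(x)^{2-d}/\kappa(|x-y|/\delta(x))$ if $|x-y|\le\delta(x)/2$, and $G(x,y)\le C\delta(x)^{2-d}$ otherwise.

Let $B=\overline B(x,r)$ with $r\le\delta(x)/2$. The measure $e_B$ is carried by $\partial B$, and $Ge_B(x)=1$. So (L5) and (P1) give
$$
\operatorname{cap}B\asymp\delta(x)^{d-2}\kappa(r/\delta(x)),\qquad h_B\le C\,\delta(x)^{d-2}\kappa(r/\delta(x))\,G(x,\cdot).\tag{5}
$$
By Harnack's inequality, for Borel $F\subset\overline Q$,
$$
h_F(x_0)\asymp g_Q\operatorname{cap}F,\qquad G(1_FV)(x_0)\asymp g_QV(F).\tag{6}
$$
Finally, martingale convergence gives, almost surely as $t\uparrow\zeta$,
$$
\omega^{X_t}(T)\to1_T(X_\zeta),\qquad h_E(X_t)\to0\ \text{ on }\{X\text{ does not visit }E\}.\tag{7}
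$$

### Convergence implies escape

Fix $M$ and let $T=\{S_a\le M\}$. Call $Q$ *good* if $\omega^y(T)>1-c_0/2$ for some $y\in Q$. For such $y$, (L1) gives $\omega^y(T\cap I_Q)\ge c_0/2$. By (L2) and (L3), $g_Q\ell_Q^{d-2}\le C\omega(T\cap I_Q)$. Hence
$$
\sum_{Q\text{ good}}g_Q\ell_Q^{d-2}\gamma_V(Q)\le C\int_TS_a\,d\omega<\infty.
$$
We can therefore choose Borel sets $F_Q\subset Q$ with
$$
\sum_{Q\text{ good}}g_Q\big(\operatorname{cap}F_Q+V(Q\setminus F_Q)\big)<\infty.
$$
By (6), the set $E=D\setminus\bigcup_{Q\text{ good}}(Q\setminus F_Q)$ is admissible. By (6) and the Borel–Cantelli lemma, $X$ visits only finitely many of the sets $F_Q$.

By (7), on $\{X_\zeta\in T\}$ the path eventually stays in good cubes. So, using Proposition 8,
$$
\{X_\zeta\in T\}\subset\operatorname{Esc}(E)\subset\operatorname{Esc}(O)\quad\text{almost surely.}
$$
Let $M\to\infty$.

### Escape implies convergence

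By Proposition 8, it suffices to fix an admissible set $E$ and prove that $S_a(X_\zeta)<\infty$ almost surely on the event that $X$ does not visit $E$.

Let $C_d$ be a Harnack constant on $\overline Q$ for nonnegative harmonic functions on $Q^*$, and put $\varepsilon=1/(2C_d)$. Call $Q$ *light* if $h_E\le\varepsilon$ at some point of $\overline Q$, and *dark* otherwise.

*Light cubes.* The function $h_{E\setminus Q^*}$ is harmonic on $Q^*$ and at most $h_E$. So $h_{E\setminus Q^*}\le1/2$ on $Q$ if $Q$ is light.

Colour the Whitney cubes with finitely many colours so that $Q'\cap Q^*=\emptyset$ for distinct cubes $Q,Q'$ of the same colour. Take compact sets $K_Q\subset E\cap Q$ for the light cubes of one colour, and apply Lemma 7 to them with $t=1/2$. The measures $\sigma_i$ there are the full equilibrium measures, so $\sum h_{K_Q}\le2$. Take suprema over the $K_Q$, sum over the colours, and use (6). This gives
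$$
\sum_{Q\text{ light}}g_Q\operatorname{cap}(E\cap Q)<\infty.
$$
Now use $F=E\cap Q$ in the definition of $\gamma_V(Q)$. By (L2), (6) and admissibility,
$$
\int\sum_{Q\text{ light}}\gamma_V(Q)1_{I_Q}\,d\omega\le C\sum_{Q\text{ light}}g_Q\big(\operatorname{cap}(E\cap Q)+V(Q\setminus E)\big)<\infty.
$$
So the light cubes almost surely contribute a finite amount to $S_a(X_\zeta)$.

*Dark cubes.* Let $J$ be the event that $X$ visits the closures of infinitely many dark cubes. By (7), $J$ almost surely fails if $X$ does not visit $E$.

The event $J$ is shift invariant. So $y\mapsto\mathbf P_y(J)$ is harmonic and $\mathbf P_{X_t}(J)\to1_J$. By (L4), $1_J$ is almost surely a function of $X_\zeta$.

By (5), (6) and (L2), $h_{\overline Q}(x_0)\ge c\,\omega(I_Q)$. The strong Markov property and (L3) then give, for Borel $T\subset I_Q$,
$$
\mathbf P(X\text{ visits }\overline Q,\ X_\zeta\in T)\ge h_{\overline Q}(x_0)\inf_{y\in\overline Q}\omega^y(T)\ge c\,\omega(T).
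$$
In other words, $\mathbf P(X\text{ visits }\overline Q\mid X_\zeta)\ge c$ on $\{X_\zeta\in I_Q\}$. By the reverse Fatou lemma, $1_J=\mathbf P(J\mid X_\zeta)\ge c$ almost surely on the event that $X_\zeta\in I_Q$ for infinitely many dark $Q$.

Hence, if $X$ does not visit $E$, then almost surely only finitely many dark cubes contribute to $S_a(X_\zeta)$. This proves the identity in Theorem 3.

For the last assertion, note that $O$ is avoidable exactly when the harmonic function $y\mapsto\mathbf P_y(\operatorname{Esc}(O))$ is not identically zero. This means that it is positive at $x_0$, where its value is almost surely $\omega(\mathcal R)$. Now apply (L4). ∎

## 5. Proof of Theorem 4

### The inclusion

Let $T=\{\xi:m(\Gamma_a(\xi))<\infty\}$. Call an obstacle *small* if $r\le\delta(x)/2$ and *large* otherwise. By Theorem 3, it suffices to show that on $\{X_\zeta\in T\}$ the path eventually avoids both kinds.

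*Small balls.* Let $V_s$ be their mean equilibrium measure. A cube meeting $\Gamma_2(\xi)$ lies in $\Gamma_5(\xi)$. A small ball meeting such a cube $Q$ has its centre $x$ in $\Gamma_8(\xi)$, and $\delta(x)\asymp\ell_Q$. Taking $F=\emptyset$ and using (5),
$$
\sum_{Q\cap\Gamma_2(\xi)\ne\emptyset}\gamma_{V_s}(Q)\le\sum_{Q\cap\Gamma_2(\xi)\ne\emptyset}\ell_Q^{2-d}V_s(Q)\le C\,m(\Gamma_8(\xi)).
$$
Now apply Theorem 3 to the small balls.

*Large balls.* For $\xi\in T$, the expected number of large balls centred in $\Gamma_a(\xi)$ is at most $m(\Gamma_a(\xi))/\kappa(1/2)<\infty$. By Fubini's theorem, for almost every configuration, almost every $\xi\in T$ lies in one of the sets
$$
T_n=\{\xi:\ \Gamma_a(\xi)\text{ contains no centre }x\text{ of a large ball with }\delta(x)<1/n\}.
$$
Fix such a configuration. Let $y$ lie in a large ball whose centre $x$ has $\delta(x)<1/n$. Then
$$
B(y,2\delta(y))\subset B(x,5\delta(x)),\tag{8}
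$$
and the latter ball misses $T_n$. By (L1), $\omega^y(T_n)\le1-c_0$. By (7), on $\{X_\zeta\in T_n\}$ the path eventually avoids all these balls. The remaining large balls are finite in number, so the path eventually avoids them too.

### The converse

Halve all radii, and denote the resulting objects by primes. Since $O'\subset O$, Theorem 3 shows that for each $b\ge2$ we have $S'_b<\infty$ almost everywhere on $\mathcal R$.

Let $f_Q=1_Q$ in case (A), and $f_Q=dm_Q/dm\le1_Q$ in case (B). Define
$$
\sigma_Q=\int f_Q(x)\,e_{\overline B(x,r/2)}\,\Lambda(dx,dr)\le V'.
$$
By (5),
$$
\sigma_Q(D)\ge c\,\ell_Q^{d-2}\min\{1,m(Q)\}.\tag{9}
$$

We claim that $G\sigma_Q\le C$. In case (A) this is immediate, since $h_K\le1$. In case (B) we have $m_Q(Q)\le C$. By (5), (L5) and a decomposition into dyadic annuli about $y$,
$$
G\sigma_Q(y)\le C\ell_Q^{d-2}\int G(x,y)\,m_Q(dx)\le C\sum_{j\ge0}\frac{2^{-j\beta}}{\kappa(2^{-j})}.
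$$
The series converges because $\beta>d-2$, which proves the claim.

For compact $K$, the measure $\sigma_Q$ charges no polar set and $h_K=1$ q.e. on $K$. So
$$
\sigma_Q(K)\le\int Ge_K\,d\sigma_Q=\int G\sigma_Q\,de_K\le C\operatorname{cap}K.
$$
This bound extends to Borel sets by inner regularity. Hence, for every Whitney cube $P$ and Borel $F\subset P$,
$$
\sigma_Q(P)\le C\operatorname{cap}F+V'(P\setminus F).
$$
It follows that $\sigma_Q(P)\le C\ell_P^{d-2}\gamma_{V'}(P)$.

Every cube $P$ charged by $\sigma_Q$ satisfies $\ell_P\asymp\ell_Q$ and $\operatorname{dist}(P,Q)\le C\ell_Q$. So each $P$ arises from boundedly many $Q$. Moreover, if $Q$ meets $\Gamma_a(\xi)$ then $P$ meets $\Gamma_b(\xi)$, for some $b=b(a,d)$. Summing (9) gives
$$
\sum_{Q\cap\Gamma_a(\xi)\ne\emptyset}\min\{1,m(Q)\}\le C+C\,S'_b(\xi)<\infty\qquad\text{for a.e. }\xi\in\mathcal R.
$$
Only finitely many of these cubes have $m(Q)\ge1$, and each $m(Q)$ is finite. Therefore $m(\Gamma_a(\xi))<\infty$. ∎

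## 6. Proof of Corollary 5

Here $\delta(x)=1-|x|$ and $dm=(\phi/\delta)^{d-2}\nu\,dx$. The integral in (1) is comparable to
$$
W(\tau)=\int\Big(\frac{\delta(x)}{|x-\tau|}\Big)^dm(dx)\ \ge\ 8^{-d}\,m(\Gamma_8(\tau)).
$$

**Part 1.** Hypothesis (H3) says that $dm\le C\delta^{-d}dx$ near the sphere. So (B) holds with $m_Q=1_Qm$ and $\beta=d$. By Theorem 4, it remains to show that $W<\infty$ almost everywhere on $T=\{\tau:m(\Gamma_8(\tau))\le M\}$, for each $M$. This is the classical Marcinkiewicz integral argument.

Write $|\cdot|$ for surface measure. By the density theorem, almost all of $T$ is covered by the sets
$$
T_n=\{\tau\in T:\ |T\cap B(\tau,\rho)|\ge\rho^{d-1}/n\text{ for }0<\rho\le1\}.
$$
Fix $n$ with $T_n\neq\emptyset$, and let $\Omega=\bigcup_{\tau\in T_n}\Gamma_2(\tau)$. If $x\in\Gamma_2(\tau)$, then $x\in\Gamma_8(\eta)$ whenever $|\eta-\tau|<\delta(x)$. Hence
$$
\int_\Omega\delta^{d-1}\,dm\le n\int_Tm(\Gamma_8(\eta))\,d\eta<\infty.
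$$
Also $\int_{\partial\mathbb B}(\delta(x)/|x-\tau|)^d\,d\tau\le C\delta(x)^{d-1}$. So $\Omega$ contributes a finite amount to $\int_{T_n}W$.

Now let $x=s\theta\notin\Omega$ with $|\theta|=1$, and put $\rho(\theta)=\operatorname{dist}(\theta,T_n)$. Then $1-s\le\rho(\theta)$, and $|\theta-\tau|\le2|x-\tau|$ for $\tau\in T_n$. Consequently
$$
\int_{T_n}|x-\tau|^{-d}\,d\tau\le C/\rho(\theta).
$$
Near the sphere $\delta^d\,dm\le C\,dx$, and for fixed $\theta$ the variable $s$ ranges over a set of length at most $\rho(\theta)$. Compact subsets of $\mathbb B$ have finite $m$-measure. So $\mathbb B\setminus\Omega$ also contributes a finite amount, and $\int_{T_n}W<\infty$.

**Part 2.** Under (H1), the density of $m$ varies by a bounded factor on each Whitney cube. So (B) holds with $m_Q=1_Qm/\max\{1,m(Q)\}$ and $\beta=d$, and Theorem 4 gives the stated test.

For the counterexample, fix $\xi\in\partial\mathbb B$ and let $\phi=\delta/2$ and $\nu(x)=|x-\xi|^{-2d}$. Then (H1) and (H2) hold. For $\tau\ne\xi$, the closure of $\Gamma_8(\tau)$ misses $\xi$, so $m(\Gamma_8(\tau))<\infty$. Thus percolation diffusion occurs. Yet for every $\tau$,
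$$
W(\tau)\ge c\int_{\Gamma_8(\xi)}|x-\xi|^{-d}\,dx=\infty.
$$

**Part 3.** For $|x|\ge3/4$ and $0<r<\delta(x)$ we have
$$
h_{\overline B(x,r)}(0)\asymp\delta(x)\,r^{d-2}.
$$
For $r\le\delta(x)/2$ this follows from (5), since $G(0,\cdot)\asymp\delta(x)$ on the ball. For larger $r$, the lower bound follows by monotonicity. For the upper bound, (8), (L1) and (P1) give
$$
h_{\overline B(x,r)}(0)\le c_0^{-1}\,\omega^0\big(\partial\mathbb B\cap B(x,5\delta(x))\big)\le C\delta(x)^{d-1}.
$$
Now apply Corollary 9(2).

**Part 4.** Enumerate the Whitney cubes as $Q_k$, with centres $x_k$ and sides $\ell_k$. Fix a point $z\in\mathbb B$ that is not a centre. Choose $\varepsilon_k<\ell_k/4$ so small that
$$
\sum_kh_{\overline B(x_k,2\varepsilon_k)}(z)<1.
$$
Let $v_k$ be the volume of $B(x_k,\varepsilon_k)$. Given sets $F_k\subset Q_k$ of volume $v_k$, define on $Q_k$
$$
\phi=\varepsilon_k,\qquad\nu=v_k^{-1}(\ell_k/\varepsilon_k)^{d-2}\,1_{F_k}.
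$$
The joint distribution of $(\phi,\nu)$ on $Q_k$ does not depend on the choice of $F_k$, and $m(Q_k)\asymp1$.

If $F_k=B(x_k,\varepsilon_k)$, then $O\subset\bigcup_k\overline B(x_k,2\varepsilon_k)$. So $O$ is almost surely avoidable.

If instead $F_k$ is a slab across $Q_k$ parallel to a face, then (B) holds with $m_Q=1_Qm$ and $\beta=d-1$. Each cone $\Gamma_8(\tau)$ contains infinitely many Whitney cubes, so $m(\Gamma_8(\tau))=\infty$ for every $\tau$. By Theorems 3 and 4, $O$ is almost surely unavoidable. ∎
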